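\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{enavant}[thm]{}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bcp}{\mathbb{C}_+}
\newcommand{\ba}{\mathbb{A}}
\newcommand{\gaz}{\mathbb{G}_{a,Z}}
\newcommand{\der}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Danielewski surfaces in affine $4$-space]{Equivariant embeddings of
generalized Danielewski surfaces in affine $4$-space}
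\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every generalized Danielewski surface embeds in $\ba^4$ in such a
way that all $\bcp$-actions along its fibration extend to $\ba^4$. The
dimension $4$ is optimal: we determine the rooted trees which occur for such
embeddings in $\ba^3$, and we classify the surfaces which are hypersurfaces
over their base. More generally, a smooth affine surface with a nontrivial
$\bcp$-action embeds in $\ba^4$ and embeds equivariantly in $\ba^5$. It embeds
equivariantly in $\ba^4$ if its quotient morphism has reduced fibers.
\end{abstract}

\maketitle

\section*{Introduction}

A generalized Danielewski surface ($GDS$) is a normal complex affine surface
$V$ with a surjective morphism $q:V\to Z=\Spec(\bc[h])$ which is a trivial line
bundle over $\{h\neq0\}$ and has a reduced fiber over the origin. The basic
examples are the hypersurfaces $h^nz=P(y)$, where $P$ has simple roots.
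Dubouloz \cite{Du1} encoded $GDS$'s by weighted rooted trees. In \cite{Du2}, he
embedded a $GDS$ with tree $\Gamma$ in $\ba_Z^{d(\Gamma)+1}$, where $d(\Gamma)$
is the number of nodes which are not leaves, so that every $\gaz$-action
extends to the ambient space. The equations come from the minors of a
$2\times(d(\Gamma)+1)$ matrix.

Other embeddings have since been found for particular classes. Dubouloz and
Poloni \cite{DP} described the $GDS$'s with an equation $h^nz=Q(h,y)$. For free
actions, Barkatou and El Kahoui \cite{BE} and Langlois \cite{La} gave
presentations with one variable for each level of the tree. The closest result
is due to Moser-Jauslin and Poloni \cite{MP}: a $GDS$ with a free $\gaz$-action
is a complete intersection in $\ba^4$. Their construction depends on freeness
and does not address the extension of the action to $\ba^4$. Here we obtain the
optimal uniform bound for all $GDS$'s, together with their actions.

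Section~1 presents a $GDS$ as the top of a tower of affine modifications. In
section~2 we carry out this tower inside $\ba^4$, which gives our main result
(theorem \ref{Reduced} and corollary \ref{Main}).

\begin{thm}
Every $GDS$ $q:V\to Z$ admits a closed $Z$-embedding in $\ba^3_Z=\ba^4$ such
that every $\gaz$-action on $V$ extends to a $\gaz$-action on $\ba^3_Z$. The
ideal of $V$ is generated by the three $2\times2$ minors of a $2\times3$
matrix.
\end{thm}

\noindent The ambient actions of \cite{Du2} are triangular. Ours are not in
general, and no uniform bound is possible with triangular actions (proposition
\ref{Triangular}).

A surface with a nontrivial canonical sheaf, such as the one of Bandman and
Makar-Limanov \cite{BML}, does not embed in $\ba^3$. So the bound is sharp. In
section~3 we find a stronger obstruction, which also applies to free actions.
Call a rooted tree \emph{homogeneous} if nodes at the same level have the same
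number of children. In the next statement (theorems \ref{Hyper} and
\ref{Homogeneous}), $h$ is not required to be a coordinate of $\ba^3$.

\begin{thm}
If a $GDS$ admits a closed embedding in $\ba^3$ such that all its
$\gaz$-actions extend to $\bcp$-actions on $\ba^3$, then its tree is
homogeneous. Every homogeneous tree occurs in this way.
\end{thm}

\noindent We also give a normal form for all $GDS$'s which embed in $\ba^2_Z$
over $Z$ (theorem \ref{Hyper}). It is left open in \cite{MP} whether the double
Danielewski surfaces of Gupta and Sen \cite{GS} are hypersurfaces. The normal
form shows that the example treated in \cite{MP} is not a hypersurface over $Z$
(example \ref{Double}).

In section~4 we drop all assumptions on the base and on the fibers. Together
with section~2, this gives the following result (theorems \ref{Reduced} and
\ref{Multiple}).

\begin{thm}
Let $V$ be a smooth affine surface with a nontrivial $\bcp$-action.

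1) $V$ admits an equivariant closed embedding in $\ba^5$.

2) $V$ admits a closed embedding in $\ba^4$, equivariant for some
$\bcp$-action with the same general orbits.

3) If the quotient morphism has reduced fibers, then $V$ admits a closed
embedding in $\ba^4$ which is equivariant for the given action.
\end{thm}

\noindent For comparison, every smooth affine surface embeds in $\ba^5$, and
some do not embed in $\ba^4$ \cite{BMS}. Smoothness is needed, since affine
toric surfaces have unbounded embedding dimension. Two questions are not
settled here. We do not know whether 3) holds in the presence of multiple
fibers, nor whether every $GDS$ with a trivial canonical sheaf has an embedding
in $\ba^3$ when neither the fibration nor the action has to extend.

\section{Surfaces with a $\bcp$-action and rooted trees}

\subsection{Basics on $\bcp$-surfaces}

Throughout, $V=\Spec(B)$ is a smooth irreducible complex affine surface and
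$\der\neq0$ is a locally nilpotent derivation of $B$. A closed embedding
$V\subset\ba^N$ is \emph{equivariant} if $\der$ is induced by a locally
nilpotent derivation of the coordinate ring of $\ba^N$. We let $A=\ker\der$.
Then $Z=\Spec(A)$ is a smooth affine curve, the quotient morphism $q:V\to Z$ is
surjective, and the support of each fiber is a disjoint union of affine lines
(see \cite{Fi}).

\begin{lem}\label{Setup}
There exist $h,z_1,z_2\in A$, $y\in B$ and $n\geq0$ such that
$A=\bc[h,z_1,z_2]$, the function $h$ is a nonunit with only simple zeros on
$Z$, and $\der y=h^n$. In particular $B_h=A_h[y]$.
\end{lem}

\begin{proof}
Choose $y_0\in B$ with $a=\der y_0\in A\setminus\{0\}$, and a nonempty finite
set $\Sigma\subset Z$ containing the zeros of $a$. Embed $Z$ in $\ba^3$ with
coordinates $u,z_1,z_2$. After a general linear change, $p=(z_1,z_2):Z\to\ba^2$
is unramified and $p^{-1}(p(x))=\{x\}$ for $x\in\Sigma$. Let $g_0$ be a
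polynomial with $g_0\circ p=u$ on $\Sigma$, and let $g_1,\dots,g_l$ generate
the ideal of $p(\Sigma)$. The functions $g_i\circ p$, $i\geq1$, generate the
ideal of $\Sigma$ in $A$. So for general constants $c_i$, the function
$h=u-(g_0+\sum c_ig_i)\circ p$ vanishes simply on $\Sigma$, and its other zeros
are simple by Bertini's theorem. Finally $h^n=aa'$ for some $n$ and some
$a'\in A$, and we let $y=a'y_0$.
\end{proof}

\begin{enavant}\label{Canonical}
A $GDS$ is smooth \cite{Du1}. For such a surface $A=\bc[h]$, we take
$z_1=z_2=0$, and we choose any $y\in B$ with $B_h=A_h[y]$. The locally
nilpotent $A$-derivations of $B$ have the form $a\,\der/\der y$, where $a$ runs
through an ideal of $A$ containing a power of $h$. If $h^n$ generates this
ideal, we call $\der=h^n\der/\der y$ the \emph{canonical derivation}. The
$\gaz$-actions on $V$ correspond to the derivations $a\der$, $a\in A$.
\end{enavant}

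\subsection{The tower of modifications}

In this subsection the fibers of $q$ are reduced, so that $E=\Spec(B/hB)$ is
reduced. We let
\[
B_0=A[y],\qquad I_j=B_j\cap hB,\qquad B_{j+1}=B_j[h^{-1}I_j]\subset B,\qquad
E_j=\Spec(B_j/hB_j).
\]
This tower of affine modifications \cite{KZ} is well known (compare
\cite{Du1,BE,FKZ}). We include a proof because we need its exact length.

\begin{prop}\label{Tower}
1) $E_j$ is reduced. It is a disjoint union of affine lines, each of which
meets the image of $E$.

2) $I_j=(h,f)$ for some $f\in B_j$. For any such $f$, the function $f/h$
identifies $E_{j+1}$ with the closed subscheme of $E_j\times\ba^1$ consisting
of the lines $\{x\}\times\ba^1$ over the isolated zeros $x$ of $f|_{E_j}$, and
of one graph over each component on which $f$ vanishes.

3) $B_n=B$.
\end{prop}

\begin{proof}
Assertion 1) holds for $j=0$ as $q$ is surjective. Assume it for $j$. Then
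$\Spec(B_j)$ is smooth along $E_j$. The ideal $I_j$ is radical and defines the
closure of the image of $E$. So $I_j=(h,f)$, where on each component of $E_j$
the function $f$ is zero or has simple zeros. Let $\cO_x$ be the local ring of
$B_j$ at $x\in E_j$. If $f(x)\neq0$, then $h$ is invertible in $\cO_x[f/h]$. If
$x$ is an isolated zero, then $(h,f)$ is a regular system of parameters and
$\cO_x[f/h]=\cO_x[w]/(hw-f)$, which reduces to $\bc[w]$ modulo $h$. If $f$
vanishes on the component through $x$, then $f/h\in\cO_x$. This proves 2) for
$j$ and 1) for $j+1$.

Call a component of $E_j$ \emph{new} if $j=0$ or if it maps to a point of
$E_{j-1}$. The other components are dominated by $E$, so $I_j$ vanishes on
them. Hence new components lie over new components. We claim that a new
component $e$ of $E_j$ has a coordinate of the form
\begin{equation}\label{Coordinate}
T_e=h^{-j}(y-\sigma_e),\qquad \sigma_e\in\bc[h],\quad\deg\sigma_e<j,
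\end{equation}
regular near $e$. This is clear for $j=0$. If $x\in e$ is an isolated zero of
$f$, then $T_e-T_e(x)=uf+vh$ with $u\in\cO_x^*$ and $v\in\cO_x$. So
$(T_e-T_e(x))/h=uw+v$ is a coordinate on the line over $x$, which proves the
claim.

By induction, $\der$ preserves all $B_j$ and $I_j$. On a new component $e$ of
$E_n$ we have $\der T_e=1$, so $I_n$ has no isolated zero on $e$. By 1), it
vanishes on $e$. Thus $B_n\cap hB=hB_n$. As $(B_n)_h=B_h$, we get $B_n=B$.
\end{proof}

\begin{enavant}\label{Tree}
For a $GDS$, the new components of $E_j$ are the nodes at level $j$ of a rooted
tree $\Gamma$, the parent of a node being the component over which it lies.
This is the tree attached to $(V,y)$ in \cite{Du1,Du2}. Its leaves correspond
to the components $C_1,\dots,C_r$ of $q^{-1}(0)$. We write $n_i$ for the level
of $C_i$ and $h^{-n_i}(y-\sigma_i)$ for its coordinate \eqref{Coordinate}. The
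first common ancestor of $C_i$ and $C_j$ is at level
$\ord_h(\sigma_i-\sigma_j)$, and the exponent of the canonical derivation is
$n=\max n_i$. Any other choice of $y$ has the form $ch^ly+a$ with $c\in\bc^*$,
$l\in\mathbb{Z}$ and $a\in A_h$. It only changes the length of the initial
unbranched chain of $\Gamma$, so homogeneity does not depend on $y$. The form
$dh\wedge dy$ has divisor $\sum n_iC_i$. Since the units of $B_h$ are the
$ch^l$, the sheaf $\omega_V$ is trivial if and only if all $n_i$ are equal.
\end{enavant}

\section{Embeddings in affine $4$-space}

Our aim in this section is the following theorem. The base $Z$ and the number
of reducible fibers are arbitrary.

\begin{thm}\label{Reduced}
Suppose that $q$ has reduced fibers. Then there are a surjective
$\bc[h]$-algebra homomorphism $\bc[h][x_1,x_2,x_3]\to B$ and a locally
nilpotent $\bc[h]$-derivation $D$ of $\bc[h][x_1,x_2,x_3]$ which induces
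$\der$.
\end{thm}

\subsection{Construction of the embedding}

Each step of the tower uses up one coordinate vanishing on $E_j$. The next
lemma provides a fresh one after every step.

\begin{lem}\label{Straighten}
Let $C\subset\ba^3$ be a reduced curve contained in finitely many planes
$x_1=c$. Suppose that in each of them, $C$ is either a finite union of lines
$x_2=\mathrm{const}$ or a single graph $x_3=g_c(x_2)$. Then in suitable
polynomial coordinates, $C=\{p(x_1)=x_3=0\}$ for a polynomial $p$.
\end{lem}

\begin{proof}
Let $\ell_c(x_1)$ be equal to $1$ on the plane $x_1=c$ and to $0$ on the other
ones. With sums taken over the planes of the second kind, let
\[
x_3'=x_3-\sum\ell_c(x_1)\,(g_c(x_2)-x_2),\qquad
x_2'=x_2-\sum\ell_c(x_1)\,x_3'.
\]
In the coordinates $x_1,x_2',x_3'$ we have $C=\Theta\times\ba^1$ for a finite
set $\Theta\subset\ba^2$. After a linear change in $\ba^2$, the first
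coordinate is injective on $\Theta$. After a triangular change, the second one
vanishes on $\Theta$. It remains to exchange the last two coordinates.
\end{proof}

\begin{proof}[Proof of theorem \ref{Reduced}]
We construct by induction a polynomial ring $R_j=\bc[h][x_1,x_2,x_3]$, a
surjection $R_j\to B_j$ and a locally nilpotent $\bc[h]$-derivation $D_j$ of
$R_j$ such that
\begin{enumerate}
\item[(a)] $D_j$ induces the $A$-derivation $h^j\der/\der y$ on $B_j$;
\item[(b)] $E_j=\{p(x_1)=x_3=0\}$ in $\Spec(R_j/hR_j)$ for a polynomial $p$.
\end{enumerate}
For $j=0$ we map $R_0=\bc[h][Z_1,Z_2,Y]$ onto $A[y]$ by $Z_i\mapsto z_i$ and
$Y\mapsto y$, and we let $D_0=\der/\der Y$. Lemma \ref{Straighten} gives
coordinates satisfying (b).

Suppose that $R_j$ and $D_j$ are constructed. By (b), the principal ideal
$I_j/hB_j$ is generated by the image of a polynomial $g(x_1,x_2)$, and also by
the image of $f=x_3+g(x_1,x_2)$. Since $x_1,x_2,f$ are coordinates of $R_j$
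over $\bc[h]$, the ring
\[
R_{j+1}=R_j[f/h]=\bc[h][x_1,x_2,f/h]
\]
is again a polynomial ring in three variables over $\bc[h]$. It maps onto
$B_j[f/h]=B_{j+1}$. The derivation $D_{j+1}=hD_j$ is locally nilpotent on
$(R_j)_h$. It preserves $R_{j+1}$ because $D_{j+1}(f/h)=D_jf\in R_j$, and it
satisfies (a). By proposition \ref{Tower}, the curve $E_{j+1}$ satisfies the
hypothesis of lemma \ref{Straighten} in the coordinates $x_1,x_2,f/h$. So a
change of coordinates with constant coefficients gives (b).

Finally $B_n=B$, and $D_n$ induces $h^n\der/\der y=\der$.
\end{proof}

\begin{cor}\label{Main}
Every $GDS$ admits a closed $Z$-embedding in $\ba^3_Z$ such that every
$\gaz$-action extends. Its ideal is generated by the $2\times2$ minors of a
$2\times3$ matrix.
\end{cor}

\begin{proof}
Apply theorem \ref{Reduced} with the data of \ref{Canonical}. For $a\in\bc[h]$,
the derivation $aD$ is locally nilpotent and induces $a\der$.

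For the equations we use Serre's construction. By \ref{Tree}, $\omega_V$ is
isomorphic to the ideal $J\subset B$ of the divisor $\sum(n-n_i)C_i$, which
contains $h^n$. The module $J/hJ$ is invertible on a disjoint union of affine
lines, so it is generated by some $b\in J$. Then $J=bB+h^lJ$ for all $l$,
whence $J=(b,h^n)$. Write $B=R/I$ with $R=\bc[h,x_1,x_2,x_3]$. The ideal $I$
has projective dimension $1$, and two generators of
$\Ext^1_R(I,R)\simeq\omega_V$ define an extension $0\to R^2\to P\to I\to0$ with
$\Ext^1_R(P,R)=0$. So $P$ is projective of rank $3$, hence free by the
Quillen--Suslin theorem. We conclude by the Hilbert--Burch theorem.
\end{proof}

\subsection{Triangular actions}

\begin{prop}\label{Triangular}
Let $V$ be a $GDS$ whose tree is the complete binary tree of height $n\geq2$,
with canonical derivation $\der$, and let $l=\lceil\log_2n\rceil+1$. If
$B=A[x_1,\dots,x_N]$ with $\der x_i\in A[x_1,\dots,x_{i-1}]$ for all $i$, then
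$N\geq n/l$.
\end{prop}

\begin{proof}
For a node $e$ at level $j$ and $x\in B_h=A_h[T_e]$, let $v_e(x)$ be the least
order in $h$ of the coefficients of $x$. If $x=a\prod(y-\eta)$ over the field
of Puiseux series, then
\[
v_e(x)=\ord a+\sum_\eta\min\bigl(j,\ord(\eta-\sigma_e)\bigr).
\]
Say that $\eta$ \emph{belongs} to $e$ if $\ord(\eta-\sigma_e)\geq j$. When we
pass from $e$ to a child $e'$, no term decreases, the terms of the roots
belonging to $e'$ increase by $1$, and those of the roots not belonging to $e$
do not change. If $x\in B$, then $v_e(x)\geq0$ for every leaf $e$.

Let $x\in B$, and suppose that $v_e(\der x)\geq0$ and $j+l\leq n$. We claim
that $v_{e'}(x)\geq0$ for some descendant $e'$ of $e$ at level $j+l$. Since
$\der=h^{n-j}\der/\der T_e$, the coefficients of the positive powers of $T_e$
in $x$ have order at least $-n$. So does the constant term, because $x$ has
nonnegative value at the leaves descending from $e$. Thus $v_e(x)\geq-n$. If
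the claim fails, then some root belongs to each $e'$, since otherwise the value
would stay negative up to the leaves. So at least $2^{l-1}\geq n$ roots belong
to a child $e_1$ of $e$, and $v_e(x)\leq v_{e_1}(x)-n<-n$, a contradiction.

If $Nl<n$, we start at the root and apply the claim to $x_1,\dots,x_N$ in turn.
We reach a node $e$ which is not a leaf and such that $B\subset A[T_e]$. Then
every element of $B$ is constant on the curves $C_i$ descending from $e$, which
is absurd.
\end{proof}

\section{$GDS$'s in affine $3$-space}

In this section $V$ is a $GDS$, $A=\bc[h]$, and $\der$ is the canonical
derivation.

\subsection{Hypersurfaces over $Z$}

\begin{enavant}\label{NormalForm}
Let $\phi_1,\dots,\phi_n$ be automorphisms of $\ba^2_\bc$. Define elements of
$A[u,v]$ by
\[
(u_n,v_n)=(u,v),\qquad (u_{j-1},v_{j-1})=\phi_j(u_j,hv_j),\quad 1\leq j\leq n.
\]
Let $p_j(u)$ be the first component of $\phi_j(u,0)$, and let
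$P_j=p_1\circ\dots\circ p_j$. We call $\phi=(\phi_1,\dots,\phi_n)$
\emph{admissible} if $P_n$ is nonconstant with simple roots, and we let
$V_\phi=\{u_0=0\}\subset\ba^2_Z$.
\end{enavant}

\begin{thm}\label{Hyper}
A $GDS$ admits a closed $Z$-embedding in $\ba^2_Z$ if and only if it is
$Z$-isomorphic to $V_\phi$ for an admissible $\phi$. Every such $V_\phi$ is a
$GDS$ whose $\gaz$-actions extend to $\ba^2_Z$. Its tree is homogeneous of
height $n$, a node at level $j-1$ having $\deg p_j$ children. Every homogeneous
tree is obtained.
\end{thm}

\begin{proof}
Let $\phi$ be admissible and let $R_j=A[u_j,v_j]$. We have
$A_h[u,v]=A_h[u_0,v_0]$ and $u_0\equiv P_j(u_j)$ modulo $hR_j$. So $V_\phi$ is
a $GDS$, we can take $y=v_0$, and the rings $R_j/(u_0)$ are subrings of $B$.
Since $R_{j-1}=A[u_j,hv_j]$, the quotient of $R_{j-1}/(u_0)$ by $(h,hv_j)$ is
$\bc[u_j]/(P_j)$, and this ring injects into $B/hB=\bc[u,v]/(P_n)$. By
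induction, $I_{j-1}=(h,hv_j)$ and $B_j=R_j/(u_0)$. On each line
$u_{j-1}=c$ of $E_{j-1}$, the zeros of $I_{j-1}$ correspond to the $\deg p_j$
solutions of $p_j(u)=c$. This gives the tree. The Jacobian derivation of $u_0$
is locally nilpotent on $A[u,v]$ and maps $v_0$ to a nonzero constant multiple
of $h^n$, so all $\gaz$-actions extend. The choice
$\phi_j(u,v)=(u^{d_j}+c_j+v,\,u)$ with general $c_j$ realizes any sequence of
degrees $d_j\geq1$.

Conversely, let $V=\{F=0\}$ with $F\in R=A[u,v]$. We use the generalized
epimorphism theorem \cite{Bh}: over a ring containing $\mathbb{Q}$, a
polynomial in two variables whose quotient ring is a polynomial ring in one
variable is itself a variable. It gives $Y\in R$ with $R_h=A_h[F,Y]$. Let
$(u_0,v_0)=(F,Y)$. We factor the inclusion $A[F,Y]\subset R$ in the manner of
Sathaye \cite{Sa}.

Suppose that $R_j=A[u_j,v_j]$ satisfies $A[F,Y]\subset R_j\subsetneq R$. The
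kernel of $R_j/hR_j\to R/hR$ is a nonzero prime ideal. It is not maximal, since
$F$ is nonconstant modulo $hR$. So it is generated by an irreducible
$g\in\bc[u_j,v_j]$. Choose $\delta\in\{\der/\der u,\der/\der v\}$ with
$\delta F\notin hR$, and let $m$ be the least integer such that $h^m\delta$
preserves $R_j$. Then $m\geq0$, so $h^m\delta$ also preserves $R_j\cap hR$. It
induces a nonzero locally nilpotent derivation of $\bc[u_j,v_j]$ which
preserves $(g)$, hence annihilates $g$. By Rentschler's theorem \cite{Re}, the
kernel of such a derivation is generated by a variable. So $g$ is a variable.
Choose $u_{j+1}$ with $\bc[u_{j+1},g]=\bc[u_j,v_j]$, and let
$v_{j+1}=g/h\in R$. Then $(u_j,v_j)=\phi_{j+1}(u_{j+1},hv_{j+1})$ for an
automorphism $\phi_{j+1}$ of $\ba^2_\bc$.

The Jacobian of $(u_j,v_j)$ is a nonzero element of $R$ whose order in $h$
drops by one at each step. So $R_n=R$ for some $n$. The sequence $\phi$ is
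admissible because $q^{-1}(0)$ is nonempty and reduced.
\end{proof}

\begin{example}\label{Double}
Homogeneity is not sufficient. The double Danielewski surface
\[
hz=y^2-1,\qquad ht=z^2-1
\]
of \cite{MP} has the complete binary tree of height $2$, with
$\sigma_i=\pm1\pm h/2$. For two leaves with the same parent, write
$\sigma_i-\sigma_j=\kappa h^{n-1}$. The two pairs of this kind have the same
value of $\kappa^2$, and this property does not depend on the choice of $y$.

Suppose that the surface is $Z$-isomorphic to $V_\phi$. Then $P_{n-1}$ and
$p_n$ have degree $2$. Let $c_1,c_2$ be the roots of $P_{n-1}$. On $B_{n-1}$,
the Jacobian derivation of $u_0$ with respect to $(u_{n-1},v_{n-1})$ equals
$ch^{n-1}\der/\der y$ with $c\in\bc^*$. On the line $e=\{u_{n-1}=c_i\}$ this
reads $P_{n-1}'(c_i)\,\der/\der v_{n-1}=c\,\der/\der T_e$. Hence
$\kappa=c(v'-v'')/P_{n-1}'(c_i)$, where $v',v''$ are the ordinates of the two
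points in which the embedded line $u\mapsto\phi_n(u,0)$ meets $e$. After an
affine change of the parameter, this line is $(u^2+c_0,\rho(u))$. As
$\bc[u^2,\rho]=\bc[u]$, the odd part of $\rho$ is $\lambda u$ with
$\lambda\in\bc^*$. So $(v'-v'')^2=4\lambda^2(c_i-c_0)$. Since
$P_{n-1}'(c_1)=-P_{n-1}'(c_2)$, the two values of $\kappa^2$ are different.
Therefore the surface has no closed $Z$-embedding in $\ba^2_Z$.
\end{example}

\subsection{Invariant hypersurfaces}

\begin{thm}\label{Homogeneous}
If $(V,\der)$ admits an equivariant closed embedding in $\ba^3$, then the tree
of $V$ is homogeneous.
\end{thm}

\noindent The proof occupies \ref{Quotient}--\ref{Monodromy}. The idea of
controlling the degenerate fibers of a quotient morphism by the homology of
$\bc^3$ comes from Kaliman \cite{Ka}. We may assume that $r\geq2$. As
$\omega_V$ is trivial, all leaves are at level $n$ and $\der$ vanishes nowhere.

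\begin{enavant}\label{Quotient}
Let $D$ be a locally nilpotent derivation of $\bc[x_1,x_2,x_3]$ inducing
$\der$. Its kernel is a polynomial ring $\bc[f,g]$ by Miyanishi \cite{Mi}. By
Daigle \cite{Da}, the Jacobian derivation $\Delta$ of $(f,g)$ vanishes on no
divisor, and $D=a\Delta$ with $a\in\ker D$. The function $a|_V\in A$ has no
zero, so it is constant and we may assume that $D=\Delta$. The fixed points are
then the critical points of $\pi=(f,g):\ba^3\to\ba^2$.

Since $\ker D$ is factorially closed, the preimage of an irreducible curve is
an irreducible surface, and no fiber of $\pi$ contains a surface. Orbits are
closed, so each component of a fiber is an orbit or a curve of fixed points.
There are finitely many curves of the second kind. Hence $\pi$ has finitely
many critical values.

The equation of $V$ lies in $\ker D$, so $V=\pi^{-1}(L)$ for an irreducible
curve $L$. The restriction of $\pi$ to $V$ factors through a morphism $Z\to L$.
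This morphism is \'etale because $\pi$ is smooth along $V$, and finite because
$Z\simeq\ba^1$. Comparing Euler characteristics, we see that it is an
isomorphism. Thus there is a point $o\in L$ with
$\pi^{-1}(o)=C_1\sqcup\dots\sqcup C_r$.
\end{enavant}

\begin{enavant}\label{Times}
Choose a polynomial $Y$ with $p=DY\in\bc[f,g]\setminus\{0\}$. Then $\pi$ is a
trivial line bundle outside the curve $\Lambda=\{p=0\}$, which contains $o$.
After removing from $\Lambda$ a finite set containing $o$, the singular points
and the critical values, we get a curve $\Lambda^\circ$ over which the orbits
form a finite covering space. This covering is connected over each component of
$\Lambda^\circ$, because the preimage of the component is irreducible.

Let $U$ be a small ball around $o$, with
$(U\setminus\{o\})\cap\Lambda\subset\Lambda^\circ$. Choose holomorphic sections
$s_i:U\to\bc^3$ of $\pi$ with $s_i(o)\in C_i$, and let
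$\tau_i=(Y\circ s_i)/p$. Outside $\Lambda$, the flow of $D$ takes $s_j$ to
$s_i$ in time $\tau_i-\tau_j$. The map $(t,x)\mapsto\exp(tD)s_j(x)$ is a local
biholomorphism. Therefore:
\begin{equation}\label{SameOrbit}
\text{if $s_i(x)$ and $s_j(x)$ are in the same orbit, then $\tau_i-\tau_j$ is
holomorphic near $x$.}
\end{equation}
The same holds for any two local sections of $\pi$. For $i\neq j$, the function
$\tau_i-\tau_j$ tends to infinity at $o$, since otherwise $s_i(o)$ and $s_j(o)$
would be in the same orbit. After shrinking $U$, the Riemann extension theorem
shows that $b_{ij}=(\tau_i-\tau_j)^{-1}$ is holomorphic on $U$. It vanishes at
$o$ and has no zero outside $\Lambda$.
\end{enavant}

\noindent Consider the constructible sheaf $\cF=R^2\pi_!\bc$ on $\bc^2$. Its
stalk $H^2_c(\pi^{-1}(x),\bc)$ has the components of $\pi^{-1}(x)$ as a basis.
A local holomorphic section $s$ of $\pi$ defines, through a tubular
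neighborhood of its image, a local section $[s]$ of $\cF$. Its value at $x$ is
the component through $s(x)$.

\begin{lem}\label{Hartogs}
Every section $\xi$ of $\cF$ over $U\setminus\{o\}$ coincides, on a punctured
neighborhood of $o$, with a linear combination of $[s_1],\dots,[s_r]$.
\end{lem}

\begin{proof}
The sheaves $R^b\pi_!\bc$ vanish for $b>2$ and are supported on $\Lambda$ for
$b<2$. So in the Leray spectral sequence with compact supports,
$E_2^{3,1}=E_2^{4,0}=0$, and $E_2^{1,2}=H^1_c(\bc^2,\cF)$ is a subquotient of
$H^3_c(\bc^3,\bc)=0$. The class of $\xi$ in $H^1_{\{o\}}(\cF)$ therefore
vanishes in $H^1_c(\bc^2,\cF)$. This means that $\xi=\xi'+\xi''$, where $\xi'$
is a section over $U$ and $\xi''$ is a section over $\bc^2\setminus\{o\}$ with
bounded support. Choose an algebraic stratification with connected strata on
which $\cF$ is locally constant, with $\{o\}$ as a stratum. The strata of
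positive dimension are unbounded, so $\xi''$ has finite support. Finally, the
$[s_i]$ span the stalk $\cF_o$.
\end{proof}

\begin{lem}\label{OneBranch}
There is a branch $\beta$ of $\Lambda$ at $o$ which is the zero set of every
$b_{ij}$ near $o$. For $x\in\beta\setminus\{o\}$ close to $o$, the fiber
$\pi^{-1}(x)$ consists of exactly $r$ orbits, those of the points $s_i(x)$.
\end{lem}

\begin{proof}
By \eqref{SameOrbit}, if a combination $\sum c_l[s_l]$ vanishes at $x$, then
$\sum c_l\tau_l$ is holomorphic near $x$. Fix $i\neq j$. The section
$[s_i]-[s_j]$ is supported on $\Lambda$. For each branch $\beta$, its part
supported on $\beta\setminus\{o\}$ is a section over $U\setminus\{o\}$. By
lemma \ref{Hartogs}, this part equals some $\sum c_l[s_l]$ near $o$. Then
$\tau^\beta=\sum c_l\tau_l$ has poles only along $\beta$, and
$\tau_i-\tau_j-\tau^\beta$ has no pole along $\beta$. Hence
\[
1=\sum_\beta b_{ij}\tau^\beta+b_{ij}\chi
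\]
near $o$, with $\chi$ holomorphic. Each $b_{ij}\tau^\beta$ is holomorphic and
vanishes on the branches of $\{b_{ij}=0\}$ other than $\beta$. If $b_{ij}$
vanished on two branches, the right hand side would vanish at $o$. So $b_{ij}$
vanishes on exactly one branch. The relation
$b_{ij}^{-1}+b_{jl}^{-1}=b_{il}^{-1}$ shows that this branch $\beta$ is the
same for all pairs.

By \eqref{SameOrbit}, the points $s_i(x)$ lie in distinct orbits for
$x\in\beta$. Assigning to each $x\in U\setminus\{o\}$ the average of all
components of $\pi^{-1}(x)$ defines a section of $\cF$. Indeed, it is locally
the average of the classes of local sections through these components. By lemma
\ref{Hartogs} it is a combination of the $[s_i]$ near $o$. So there are no
other orbits.
\end{proof}

\begin{enavant}\label{Monodromy}
Let $\Lambda_1$ be the component of $\Lambda^\circ$ containing
$\beta\setminus\{o\}$. To two distinct orbits over a point of $\Lambda_1$ we
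attach the order of the pole of $(Y\circ s-Y\circ s')/p$ along $\Lambda_1$,
where $s$ and $s'$ are local sections through these orbits. This integer does
not depend on the sections by \eqref{SameOrbit}, and it is locally constant on
$\Lambda_1$. For the orbits of $s_i(x)$ and $s_j(x)$, it is the order $m_{ij}$
of $b_{ij}$ along $\beta$. The covering of $\Lambda_1$ by orbits is connected.
So by lemma \ref{OneBranch}, its monodromy group acts transitively on
$\{1,\dots,r\}$ and preserves the $m_{ij}$.

Over $L\setminus\{o\}$ the fibers are single orbits, so $b_{ij}$ does not
vanish there. On $L$ we have $b_{ij}^{-1}=h^{-n}(y\circ s_i-y\circ s_j)$, which
differs from $h^{-n}(\sigma_i-\sigma_j)$ by a holomorphic function. Thus
\[
n-\ord_h(\sigma_i-\sigma_j)=m_{ij}\,(\beta\cdot L)_o .
\]
So the monodromy group preserves the levels of the first common ancestors of
the leaves. It therefore acts on $\Gamma$, transitively on the leaves, hence on
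each level. This proves theorem \ref{Homogeneous}.
\end{enavant}

\section{Surfaces with multiple fibers}

We return to an arbitrary smooth surface $V$, with the notation of lemma
\ref{Setup}.

\begin{thm}\label{Multiple}
1) $(V,\der)$ admits an equivariant closed embedding in $\ba^5$.

2) For $m$ large, $(V,h^m\der)$ admits an equivariant closed embedding in
$\ba^4$.
\end{thm}

\noindent We first describe $V$ formally along $\{h=0\}$, and then approximate
the formal coordinates by regular functions. The use of an extra variable for
this purpose is inspired by Asanuma's work on the stable structure of affine
fibrations \cite{As}.

\subsection{Formal coordinates}

Let $\cO=\bc[[h]]$ and $K=\bc((h))$, with the $h$-adic absolute value extended
to an algebraic closure $\bar K$. Polynomial rings carry the Gauss norm, that
is, the maximum of the norms of the coefficients. Let $\hat B$ be the $h$-adic
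completion of $B$. We give $\hat B_h$ the $h$-adic norm. Note that
$B_h\cap\hat B=B$.

\begin{lem}\label{Formal}
There exist $\epsilon,T\in\hat B$ and a monic $\Phi\in\cO[s]$, separable over
$K$, with the following properties. The ring $S=\cO[\epsilon]$ is isomorphic to
$\cO[s]/(\Phi)$, the ring $S[T]$ is a polynomial ring over $S$ with
$S[T]\cap h\hat B=hS[T]$, and
\[
A\subset S,\qquad B\subset S[T],\qquad y=\bar\sigma+\bar\beta T,\qquad
h^n=\bar\alpha\bar\beta
\]
for some $\bar\sigma,\bar\alpha,\bar\beta\in S$.
\end{lem}

\begin{proof}
The ring $\hat B$ is the product of the completions $\hat B_C$ along the
components $C\simeq\ba^1$ of $\{h=0\}$. The conormal bundle of $C$ is trivial,
so its ideal in $\hat B_C$ has a generator $t$. We have $h=ut^{m_C}$ for a unit
$u$. This unit is constant on $C$, hence is an $m_C$-th power, and we may
assume that $h=t^{m_C}$. As $h$ has simple zeros on $Z$, the image of $A$ lies
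in $\cO$. We have $y\notin\bc[[t]]$, since otherwise all elements of
$B\subset A_h[y]$ would be constant on $C$. So $y=\bar\sigma+t^lT$, with
$\bar\sigma\in\bc[t]$ and $T\in\hat B_C$ nonconstant on $C$. As $T|_C$ is
transcendental, a polynomial in $T$ over $\bc((t))$ lies in $\hat B_C$ only if
its coefficients are in $\bc[[t]]$. In particular $B$ maps to $\bc[[t]][T]$.
The derivation $\der$ extends to $\hat B_C$ and annihilates $t$, so $t^l$
divides $\der y=h^n$. Now choose distinct constants $c_C$, let $\epsilon$ be
equal to $c_C+t$ in the factor $\hat B_C$, and let
$\Phi=\prod_C\bigl((s-c_C)^{m_C}-h\bigr)$. Then $S$ is the product of the rings
$\bc[[t]]$.
\end{proof}

\noindent The scheme $Z_K=\Spec(A\otimes_{\bc[h]}K)$ is finite and reduced, and
$(z_1,z_2)$ embeds it in $\ba^2_K$.

\begin{lem}\label{Curve}
There is an unramified morphism $\zeta=(\zeta_1,\zeta_2):\ba^1_K\to\ba^2_K$,
birational onto its image, such that $\zeta_2$ is nonconstant,
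$\zeta_i(\epsilon)=z_i$, and $\zeta^{-1}(Z_K)=\{\Phi=0\}$ as schemes.
\end{lem}

\begin{proof}
Choose $\zeta_1,\zeta_2\in\cO[s]$ with $\zeta_i(\epsilon)=z_i$. After adding a
general constant multiple of $\Phi$ to $\zeta_2$, its derivative $\zeta_2'$ is
prime to $\Phi$. Now add $(a+bs)\Phi$ to $\zeta_1$. We require that
$\zeta_1'\neq0$ at the roots of $\zeta_2'$; that $\zeta(s_0)\notin Z_K$ at the
finitely many $s_0\in\bar K$ with $\Phi(s_0)\neq0$ and
$\zeta_2(s_0)\in z_2(Z_K(\bar K))$; and that $\zeta_1$ is injective on one
fixed general fiber of $\zeta_2$. These requirements exclude finitely many
proper affine subspaces of pairs $(a,b)$. For any other pair, $\zeta$ is
unramified and birational onto its image. The scheme $\zeta^{-1}(Z_K)$ then has
the right support and is reduced.
\end{proof}

\begin{enavant}\label{Conductor}
Let $G(Z_1,Z_2)$ be the equation of the image of $\zeta$, monic in $Z_1$, and
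let $c=(\der G/\der Z_1)(\zeta)\in K[s]\setminus\{0\}$. The derivative of a
minimal polynomial lies in the conductor \cite[III, \S6]{Se}, that is,
$cK[s]\subset K[\zeta_1,\zeta_2]$. Let $\varrho\geq1$ bound the absolute values
of the roots of $c\Phi$. Choose $\lambda_i\in K[s]$ with
$\lambda_1\zeta_1'+\lambda_2\zeta_2'=1$, and define the Newton map
\[
\cN(u,Z_1,Z_2)=u+\sum_{i=1}^2\lambda_i(u)\bigl(Z_i-\zeta_i(u)\bigr).
\]
\end{enavant}

\begin{lem}\label{Newton}
There exists $\delta\in(0,1)$ with the following property. Let $s,Z_1,Z_2$ be
elements of a commutative ultrametric normed $K$-algebra, with $|s|\leq\varrho$
and $|Z_i-\zeta_i(s)|\leq\delta^2$. Then $u\mapsto\cN(u,Z_1,Z_2)$ maps the ball
$|u-s|\leq\delta$ into itself. On this ball it is $\frac12$-Lipschitz and
$|\der\cN/\der u|\leq\frac12$. If $Z_i=\zeta_i(s)$, its iterates converge to
$s$.
\end{lem}

\begin{proof}
As a polynomial in $x=u-s$ and $w_i=Z_i-\zeta_i(s)$ over $K[s]$, $\cN-s$ lies
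in the ideal $(x^2,w_1,w_2)$. So $|\cN-s|\leq\kappa\delta^2$, and the
derivative and the difference quotients in $x$ have norm at most
$\kappa\delta$, where $\kappa$ depends only on $\cN$ and $\varrho$. It suffices
that $\kappa\delta\leq\frac12$.
\end{proof}

\subsection{Equivariant embedding in $\ba^5$}

\begin{enavant}\label{Ambient}
Choose $\alpha\in\cO[s]$ with $\alpha(\epsilon)=\bar\alpha$. It is prime to
$\Phi$ in $K[s]$, and after adding a constant multiple of $\Phi$ it is also
prime to $c$. Choose $\gamma\in K[s]$ with $\alpha\gamma\equiv1$ modulo
$c^2\Phi$. Let $\Psi$ be the product of the distinct irreducible factors of $c$
which do not divide $\Phi$. Take $M$ so large that
$|h^{M+n}\gamma|\leq\delta$ at the roots of $\Psi$, and choose
$\sigma\in K[s]$ with $\sigma(\epsilon)=\bar\sigma$ and $\sigma\equiv h^{-M}s$
modulo $\Psi$.

Let $\cR=\cO[s,\xi_1,\xi_2,\xi_3]$ be a polynomial ring, and let $\rho$ be a
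power of $h$, to be fixed later. We define elements of $\cR_h$ by
\begin{equation}\label{Change}
\nu=h^n\xi_1-\alpha\xi_2,\qquad Y=\sigma+\xi_2+\gamma\nu,\qquad
Z_1=\zeta_1+\rho\nu,\qquad Z_2=\zeta_2+\rho^2\xi_3 .
\end{equation}
These equations can be solved successively for $\xi_3,\nu,\xi_2,\xi_1$ by
dividing only by powers of $h$. So $s,Y,Z_1,Z_2$ are coordinates of $\cR_h$
over $K$. In these coordinates, let $D_0=h^n\der/\der Y$. In the original ones,
\[
D_0=\alpha\frac{\der}{\der\xi_1}+h^n\frac{\der}{\der\xi_2},
\]
so $D_0$ preserves $\cR$. The $\cO$-algebra homomorphism
\[
\iota:\cR\to\hat B,\qquad
(s,\xi_1,\xi_2,\xi_3)\mapsto(\epsilon,T,\bar\beta T,0)
\]
does not increase norms, and its extension to $\cR_h$ maps $\nu,Y,Z_i$ to
$0,y,z_i$. Finally, we have
\begin{equation}\label{Yprime}
Y=Y'+(1-\alpha\gamma)\xi_2,\qquad\text{where }Y'=\sigma+h^n\gamma\xi_1 .
\end{equation}
\end{enavant}

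\begin{lem}\label{Density}
The element $s$ lies in the closure of the subalgebra
$\cC=K[\zeta_1,\zeta_2,Y,c\nu]$ of $K[s,\xi_1,\xi_2]$.
\end{lem}

\begin{proof}
Let $\cC'=K[s,Y,c\nu]$. By \ref{Conductor}, $c\,\cC'\subset\cC$. The ring
$\cC'$ contains $c\xi_2$ and
$h^n\xi_1=\alpha(Y-\sigma)+(1-\alpha\gamma)\nu$. Hence $\cC$ contains
$c\Phi K[s,\xi_1]$ and, by \eqref{Yprime}, it contains $Y'$. Let
$\cE=K[s]/(c\Phi)$. It suffices to find $u_k\in K[\zeta_1,\zeta_2,Y']$ whose
images tend to $s$ in $\cE[\xi_1]$. Indeed, all norms on $\cE$ are equivalent,
so the remainder $r_k$ of $u_k-s$ modulo $c\Phi$ then tends to $0$ in
$K[s,\xi_1]$, and $s+r_k\in\cC$.

We first work over $\cE_{\mathrm{red}}=S_h\times K[s]/(\Psi)$, normed by the
absolute values of its field factors. In $S_h[\xi_1]\simeq S_h[T]$, the
elements $\zeta_1,\zeta_2,Y'$ become $z_1,z_2,y$. They generate a $K$-algebra
containing $B$, which has $\epsilon$ in its closure by lemma \ref{Formal}.
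Modulo $\Psi$ we have $|h^MY'-s|\leq\delta$. By lemma \ref{Curve}, the roots of
$\Phi$ and those of $\Psi$ have disjoint images under $\zeta$, so the
idempotents of the two factors come from $K[\zeta_1,\zeta_2]$. Thus some
$u_0\in K[\zeta_1,\zeta_2,Y']$ satisfies $|u_0-s|\leq\delta$ in
$\cE_{\mathrm{red}}[\xi_1]$.

Now write $\cE\simeq\prod K_i[x]/(x^{e_i})$, where the $K_i$ are fields and
$s=s_i+x$ with $s_i\in K_i$. For $0<\eta\leq1$, give each factor the norm
$|\sum a_jx^j|=\max|a_j|\eta^j$. Then $|s|\leq\varrho$, and
$|u_0-s|\leq\delta$ in $\cE[\xi_1]$ for $\eta$ small. By lemma \ref{Newton},
the elements $u_{k+1}=\cN(u_k,\zeta_1,\zeta_2)$ tend to $s$ in $\cE[\xi_1]$.
\end{proof}

\begin{lem}\label{Approx}
If $|\rho|$ is small enough, there is a sequence $g_k\in K[Y,Z_1,Z_2]$ such
that $D_0g_k\to0$ in $\cR_h$ and $g_k(y,z_1,z_2)\to\epsilon$ in $\hat B_h$.
\end{lem}

\begin{proof}
By lemma \ref{Density}, there is a polynomial $H$, independent of $\rho$, with
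$|H(\zeta_1,\zeta_2,Y,c\nu)-s|\leq\delta$. As $\rho\to0$, we have
$Z_i\to\zeta_i$ and $\rho^{-1}G(Z_1,Z_2)\to c\nu$. So for $|\rho|$ small,
$|Z_i-\zeta_i|\leq\delta^2$, and
\[
g_0=H\bigl(Z_1,Z_2,Y,\rho^{-1}G(Z_1,Z_2)\bigr)
\]
satisfies $|g_0-s|\leq\delta$. Let $g_{k+1}=\cN(g_k,Z_1,Z_2)$. Since
$D_0Z_i=0$, lemma \ref{Newton} gives $|D_0g_{k+1}|\leq\frac12|D_0g_k|$. The
same lemma, applied in $\hat B_h$, gives $\iota(g_k)\to\epsilon$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Multiple}, 1)]
Let the polynomials $a_j\in\bc[h][Z_1,Z_2]$ generate the ideal of $Z$. By lemma
\ref{Curve}, $\Phi$ lies in the ideal of $K[s]$ generated by the $a_j(\zeta)$.
Fix finitely many generators of $B$ and write each of them as $b(y,z_1,z_2)$,
where $b$ is a polynomial over $\bc[h^{\pm1}]$. By \eqref{Yprime} and the
inclusion $B\subset S[T]$, the element $b(Y,\zeta_1,\zeta_2)$ is congruent
modulo $\Phi$ to an element of $\cO[s,\xi_1]$. So there are
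$Q_{b,j}\in K[s,\xi_1,\xi_2]$, independent of $\rho$, with
$b(Y,\zeta)-\sum a_j(\zeta)Q_{b,j}\in\cR$. We fix $\rho$ so small that lemma
\ref{Approx} applies and that
\begin{equation}\label{Onto}
b(Y,Z_1,Z_2)-\sum_ja_j(Z_1,Z_2)\,Q_{b,j}\in\cR\qquad\text{for each generator }b.
\end{equation}

Let $g=g_k$. In the coordinates $s,Y,Z_1,Z_2$, define a triangular derivation
$D$ of $\cR_h$ and a homomorphism $\theta:\cR_h\to\hat B_h$ by
\[
D=D_0+(D_0g)\frac{\der}{\der s},\qquad
\theta:(s,Y,Z_1,Z_2)\mapsto\bigl(g(y,z_1,z_2),y,z_1,z_2\bigr).
\]
As $k\to\infty$, the values of $D$ and $\theta$ on any fixed element tend to
those of $D_0$ and $\iota$. So we can fix $k$ such that
\begin{equation}\label{Integral}
Dx\in\cR\quad\text{and}\quad\theta(x)\in\hat B\qquad
\text{for }x=s,\xi_1,\xi_2,\xi_3 .
\end{equation}

The expressions in \eqref{Onto} and \eqref{Integral} depend polynomially on the
finitely many coefficients of $\alpha,\gamma,\sigma,\zeta_i,g$ and $Q_{b,j}$,
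and the subrings $\cR$ and $\hat B$ are open. So both conditions persist when
these Laurent series are truncated at a high order. After truncation,
everything is defined over $R=\bc[h][s,\xi_1,\xi_2,\xi_3]$ with $h$ inverted.
The elements $s,Y,Z_1,Z_2$ are coordinates of $R_h$, the derivation $D$ is
locally nilpotent, and $\theta:R_h\to B_h$ satisfies
$\theta\circ D=\der\circ\theta$. By \eqref{Integral}, $D$ preserves
$R=R_h\cap\cR$ and $\theta(R)\subset B$. By \eqref{Onto}, $\theta(R)$ contains
the generators of $B$.
\end{proof}

\subsection{Embedding in $\ba^4$}

If only a multiple of $\der$ has to extend, the variable $\xi_3$ can be
removed.

\begin{proof}[Proof of theorem \ref{Multiple}, 2)]
After a linear change of $z_1,z_2$, the function $z_1$ is injective on
$Z_K(\bar K)$. Then $\bc[h^{\pm1}][y,z_1]$ is dense in $\hat B_h$. We make new
choices of $\alpha\in\cO[s]$ and $\gamma,\zeta_1\in K[s]$, asking only that
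$\alpha(\epsilon)=\bar\alpha$, that $\alpha\gamma\equiv1$ modulo $\Phi$, and
that $\zeta_1$ is nonconstant with $\zeta_1(\epsilon)=z_1$. Let
$\Xi\subset\bar K$ be the finite set $\zeta_1^{-1}(z_1(Z_K(\bar K)))$. Choose
$\sigma\in K[s]$ with $\sigma(\epsilon)=\bar\sigma$. Adding a large multiple of
$\Phi$, we may assume that $|\sigma(s_0)|>\max(1,|\gamma(s_0)|)$ for all
$s_0\in\Xi$ with $\Phi(s_0)\neq0$.

Define $Y$ and $Z_1$ by \eqref{Change}, with $|\rho|$ small. Truncating the
coefficients of $\alpha,\gamma,\sigma,\zeta_1$ at a high order gives elements
$\tilde Y,\tilde Z_1$ within $|\rho|$ of $Y,Z_1$, such that
$s,\tilde Y,\tilde Z_1$ are coordinates of $R_h$, where now
$R=\bc[h][s,\xi_1,\xi_2]$. Define $\theta:R_h\to B_h$ by
\[
\tilde Y\mapsto y,\qquad\tilde Z_1\mapsto z_1,\qquad
s\mapsto g(y,z_1)+h^M(z_2+y^N),
\]
where $g(y,z_1)\in\bc[h^{\pm1}][y,z_1]$ is close to $\epsilon$. This
homomorphism is surjective. If the approximations are good enough and $M$ is
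large, then for every $N$ the images of $s,\xi_1,\xi_2$ lie in $B$ and are
congruent to $\epsilon,T,\bar\beta T$ modulo $h$. So $B'=\theta(R)$ is a
subring of $B$ with $B'_h=B_h$ and $B=B'+hB$. If $B$ is finite over $B'$, then
a power of $h$ annihilates $B/B'=h(B/B')$, whence $B'=B$.

Suppose that some $b\in B$ is not integral over $B'$. Then $b$ has a pole along
a curve in the normalization of $\Spec(B')$, and $h$ vanishes on this curve. A
formal arc transversal to it at a general point gives a point
$x\in V(\bar K)$ over $\bc[h]$ at which $|s|,|\xi_1|,|\xi_2|\leq1$ and $|b|>1$.
At $x$ we have $|\zeta_1(s)-z_1|\leq|\rho|$. Provided that $|\rho|$ was chosen
small in terms of $\alpha,\gamma,\sigma,\zeta_1$, there is therefore
$s_0\in\Xi$ with
\[
|s_0|\leq1,\qquad\zeta_1(s_0)=z_1(x),\qquad
\bigl|y(x)-Y(s_0,\xi_1(x),\xi_2(x))\bigr|\leq|h^n|.
\]
If $\Phi(s_0)\neq0$, then $|y(x)|=|\sigma(s_0)|>1$. There are finitely many
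possible values for $|y(x)|$ and $z_i(x)$. So for $N$ large this forces
$|s(x)|>1$, a contradiction. If $\Phi(s_0)=0$, map $S$ to $\bar K$ by
$\epsilon\mapsto s_0$. By \eqref{Yprime}, and since $\bar\beta$ divides $h^n$,
we have $y(x)=\bar\sigma+\bar\beta T_0$ with $|T_0|\leq1$. The homomorphism
$S[T]\to\bar K$ given by $T\mapsto T_0$ agrees with $x$ on $y$ and $z_1$, hence
on $B$. So $|b(x)|\leq1$, again a contradiction. Thus $B'=B$ for $N$ large.

Finally, $\tilde Y$, $\tilde Z_1$ and
$h^{-M}(s-g(\tilde Y,\tilde Z_1))-\tilde Y^N$ are coordinates of $R_h$ which
map to $y,z_1,z_2$. In these coordinates, $h^{m+n}\der/\der\tilde Y$ is locally
nilpotent and induces $h^m\der$. It preserves $R$ for $m$ large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{As} T. Asanuma, \emph{Polynomial fibre rings of algebras over
Noetherian rings}, Invent. Math. \textbf{87} (1987), 101--127.

\bibitem{BML} T. Bandman and L. Makar-Limanov, \emph{Affine surfaces with
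$AK(S)=\bc$}, Michigan Math. J. \textbf{49} (2001), 567--582.

\bibitem{BE} M. A. Barkatou and M. El Kahoui, \emph{Locally nilpotent
derivations with a PID ring of constants}, Proc. Amer. Math. Soc. \textbf{140}
(2012), 119--128.

\bibitem{Bh} S. M. Bhatwadekar, \emph{Generalized epimorphism theorem}, Proc.
Indian Acad. Sci. Math. Sci. \textbf{98} (1988), 109--116.

\bibitem{BMS} S. Bloch, M. P. Murthy and L. Szpiro, \emph{Zero cycles and the
number of generators of ideals}, M\'em. Soc. Math. France \textbf{38} (1989),
51--74.

\bibitem{Da} D. Daigle, \emph{On some properties of locally nilpotent
derivations}, J. Pure Appl. Algebra \textbf{114} (1997), 221--230.

\bibitem{Du1} A. Dubouloz, \emph{Danielewski--Fieseler surfaces}, Transform.
Groups \textbf{10} (2005), 139--162.

\bibitem{Du2} A. Dubouloz, \emph{Embeddings of generalized Danielewski surfaces
in affine spaces}, arXiv:math/0403208; published as \emph{Embeddings of
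Danielewski surfaces in affine spaces}, Comment. Math. Helv. \textbf{81}
(2006), 49--73.

\bibitem{DP} A. Dubouloz and P.-M. Poloni, \emph{On a class of Danielewski
surfaces in affine $3$-space}, J. Algebra \textbf{321} (2009), 1797--1812.

\bibitem{Fi} K.-H. Fieseler, \emph{On complex affine surfaces with
$\bc^+$-action}, Comment. Math. Helv. \textbf{69} (1994), 5--27.

\bibitem{FKZ} H. Flenner, S. Kaliman and M. Zaidenberg, \emph{Cancellation for
surfaces revisited. I}, arXiv:1610.01805.

\bibitem{GS} N. Gupta and S. Sen, \emph{On double Danielewski surfaces and the
cancellation problem}, J. Algebra \textbf{533} (2019), 25--43.

\bibitem{Ka} S. Kaliman, \emph{Free $\bcp$-actions on $\bc^3$ are
translations}, Invent. Math. \textbf{156} (2004), 163--173.

\bibitem{KZ} S. Kaliman and M. Zaidenberg, \emph{Affine modifications and
affine hypersurfaces with a very transitive automorphism group}, Transform.
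Groups \textbf{4} (1999), 53--95.

\bibitem{La} K. Langlois, \emph{Models of affine curves and
$\mathbb{G}_a$-actions}, arXiv:1802.08147.

\bibitem{Mi} M. Miyanishi, \emph{Normal affine subalgebras of a polynomial
ring}, Algebraic and Topological Theories (Kinosaki, 1984), Kinokuniya, Tokyo,
1986, 37--51.

\bibitem{MP} L. Moser-Jauslin and P.-M. Poloni, \emph{Isomorphisms between
cylinders over Danielewski surfaces}, arXiv:2002.12202.

\bibitem{Re} R. Rentschler, \emph{Op\'erations du groupe additif sur le plan
affine}, C. R. Acad. Sci. Paris S\'er. A \textbf{267} (1968), 384--387.

\bibitem{Sa} A. Sathaye, \emph{Polynomial ring in two variables over a D.V.R.:
a criterion}, Invent. Math. \textbf{74} (1983), 159--168.

\bibitem{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics
\textbf{67}, Springer, 1979.

\end{thebibliography}

\end{document}
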